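# A short self-contained proof of Vdovin's reduction theorem for solvable point stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vdovin reduced the problem of bounding the base size of a finite group with respect to a maximal solvable subgroup to almost simple groups. We give a short direct proof that uses only textbook group theory. It includes a half-page proof of Seress's five-colour theorem, which the original argument quotes. The same argument handles intersections of non-conjugate solvable subgroups.

## 1. Introduction

All groups and sets are finite, groups act on the right, and $k$ is a positive integer. For $H\le G$, let $H\backslash G$ be the set of right cosets of $H$, and let $H_G$ be the core of $H$. We use the following notation.

- $\operatorname{Base}_H(G)$ is the least number of conjugates of $H$ whose intersection is $H_G$.
- $\operatorname{Reg}_H(G,k)$ is the number of regular orbits of $G/H_G$ on $(H\backslash G)^k$.
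- For a section $A/B$ of $G$, $\operatorname{Aut}_H(A/B)$ is the group of automorphisms of $A/B$ induced by $N_H(A)\cap N_H(B)$.

We identify a nonabelian simple group $L$ with $\operatorname{Inn}(L)$.

**Theorem 1** (Vdovin [12, Theorem 1]). *Let $1=G_0<G_1<\dots<G_n=G$ be a composition series that refines a chief series. Suppose that every nonabelian factor $L=G_i/G_{i-1}$ satisfies*

$$\operatorname{Reg}_T(TL,k)\ge 5\quad\text{for every solvable subgroup }T\le \operatorname{Aut}_G(L).\tag{$*$}$$

*Then $\operatorname{Base}_S(G)\le k$ for every maximal solvable subgroup $S$ of $G$.*

This is the statement in the arXiv version of [12], which corrects the journal version (see [4, Remark 1.2]). Vdovin also assumes $\operatorname{Base}_T(TL)\le k$, but that follows from $(*)$.

### Previous work

Vdovin conjectured that $\operatorname{Base}_S(G)\le5$ always holds. Burness [5] proved this for primitive groups. Theorem 1 reduces the general conjecture to almost simple groups, and the required inequality has been established for alternating [3], sporadic [6] and linear [4] socles. These papers quote the reduction from [12], and I know of no other proof of it.

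The proof in [12] has five parts.

1. A self-normalizing property of the intersection of a maximal solvable subgroup with a normal subgroup (Lemma 5 there). It is proved by minimal counterexample from a result of Guralnick and Wilson.
2. An embedding in a wreath product, and an extension of maximal solvable subgroups along that embedding (Lemma 6).
3. Seress's theorem [11, Theorem 1.2], quoted without proof: every solvable permutation group has a colouring with five colours that only the identity preserves.
4. The case of wreath products, by a second minimal counterexample argument (Lemma 8).
5. The reduction to that case, by a third.

Babai [2, §12] gives a short derivation of Seress's theorem. It rests on Gluck's theorem [8] that every primitive solvable group of degree at least $10$ has a subset with trivial stabilizer, and it treats the smaller degrees separately. Sabatini's treatment of the primitive case [10, §2] likewise quotes a result of Moretó and Wolf.

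### What is new

The contribution of this note is a simpler proof of Theorem 1.

- **Parts 1, 2, 4 and 5 are replaced by one direct construction** (Section 3) and an application of the Jordan–Hölder theorem (Section 4). For a simple factor $L$ of the socle, the orbits of the centralizer of $L$ already form a coset space of the kind that occurs in $(*)$. The construction uses no wreath products, no induction and no maximality of $S$.
- **Part 3 is proved from scratch** (Section 2). One explicit colouring works for all primitive solvable groups. We need no form of Gluck's theorem, no bounds on group orders and no inspection of small degrees.

Several ideas are inherited. Using five regular orbits as five colours is the idea of [12]. Induction over blocks is standard and appears in [8]. Colourings with classes of unequal sizes are used in [2, Lemma 12.2]. Explicit symmetry-breaking colourings of vector spaces occur in [7, 9].

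We use two standard facts.

- A minimal normal subgroup of a group is either elementary abelian or a direct product of nonabelian simple groups. In the second case the group permutes these factors transitively, and they are the only simple subnormal subgroups of the product.
- (Jordan–Hölder.) Every chief factor of $G$ is isomorphic, compatibly with conjugation by $G$, to a factor of any given chief series.

## 2. Five colours

Let a group $P$ act on a set $X$, and write $\mathbb Z_5=\mathbb Z/5\mathbb Z$. Call a colouring $c\colon X\to\mathbb Z_5$ **rigid** if every $g\in P$ for which $c(xg)-c(x)$ is independent of $x$ fixes $X$ pointwise. In particular, an element that preserves a rigid colouring fixes $X$ pointwise.

**Lemma 2.** *If $P$ is solvable, then $X$ has a rigid colouring.*

*Proof.* We use induction on $|X|$. We may assume that $|X|>1$ and that $P$ is faithful. If $P$ is intransitive, colour each orbit rigidly. So assume that $P$ is transitive.

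*The imprimitive case.* Let $\mathcal B$ be a nontrivial block system. Fix $B\in\mathcal B$, and for each $D\in\mathcal B$ choose $t_D\in P$ with $Bt_D=D$. By induction there are a rigid colouring $b$ of $B$, for the setwise stabilizer of $B$, and a rigid colouring $q$ of $\mathcal B$, for $P$. Define

$$c(xt_D)=b(x)+q(D)\qquad(x\in B,\ D\in\mathcal B).$$

Suppose that $c(yg)-c(y)=a$ for all $y\in X$. Given $D\in\mathcal B$, the element $h=t_D\,g\,t_{Dg}^{-1}$ stabilizes $B$, and $(xt_D)g=(xh)t_{Dg}$. Hence

$$a=\big(b(xh)-b(x)\big)+\big(q(Dg)-q(D)\big)\qquad\text{for all }x\in B.$$

Since $b$ is rigid, $h$ fixes $B$ pointwise. Therefore $q(Dg)-q(D)=a$ for every $D$. Since $q$ is rigid, $Dg=D$ for every $D$. Thus $(xt_D)g=xt_D$ for all $x$ and $D$, as required.

*The primitive case.* A minimal normal subgroup of $P$ is elementary abelian and transitive, hence regular. So we may identify $X$ with $\mathbb F_p^{\,d}$ in such a way that the stabilizer of the zero vector acts linearly. Take a basis $e_1,\dots,e_d$ and colour $X$ as follows. Some colour classes may be empty.

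| Colour | Vectors |
|:-:|:--|
| $0$ | the zero vector |
| $1$ | $e_1$ |
| $2$ | $e_i$ for $2\le i\le d$ |
| $3$ | $e_{i-1}+e_i$ for $2\le i\le d$ |
| $4$ | all other vectors |

Suppose that $c(xg)-c(x)=a$ for all $x$. If $a\ne0$, then $g$ permutes the five colour classes cyclically, so each has exactly one element. This gives $d=2$ and $p^2=5$, which is impossible.

So $g$ preserves the colours. It fixes the zero vector and is therefore linear. It also fixes $e_1$ and permutes the basis. For $i\ne j$, the vector $e_i+e_j$ has colour $3$ exactly when $|i-j|=1$. Hence $g$ induces an automorphism of the path with consecutive vertices $e_1,e_2,\dots,e_d$. An automorphism of a path that fixes an end is trivial, so $g=1$. ∎

## 3. Groups with trivial solvable radical

Suppose that $G$ has no nontrivial solvable normal subgroup. Its socle $N$ is then the direct product of a set $\mathcal L$ of nonabelian simple groups, which $G$ permutes by conjugation. Moreover $C_G(N)=1$, because a minimal normal subgroup of $G$ inside $C_G(N)$ would be abelian.

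**Proposition 3.** *In this situation, let $S\le G$ be solvable. Suppose that, for each $L\in\mathcal L$, the group $T=\operatorname{Aut}_S(L)$ satisfies $\operatorname{Reg}_T(TL,k)\ge5$. Then $S^{x_1}\cap\dots\cap S^{x_k}=1$ for some $x_1,\dots,x_k\in N$.*

*Proof.* Put $K=SN$ and $\Omega=S\backslash K$. Since $N$ is transitive on $\Omega$, it suffices to find $w\in\Omega^k$ with trivial stabilizer in $K$.

For $L\in\mathcal L$, let $\Omega_L$ be the set of orbits of $C_K(L)$ on $\Omega$. For $w\in\Omega^k$, let $w_L\in\Omega_L^k$ be obtained by replacing each coordinate by its $C_K(L)$-orbit. An element $g\in K$ maps $C_K(L)$-orbits to $C_K(L^g)$-orbits. So $K$ acts on the disjoint union $Y=\bigsqcup_{L\in\mathcal L}\Omega_L^k$, and

$$(w_L)g=(wg)_{L^g}.\tag{1}$$

*Step 1: identify $\Omega_L$.* Let $T=\operatorname{Aut}_S(L)$. The group $N_K(L)$ contains $N$. It therefore equals $N_S(L)N$ and is transitive on $\Omega$, with point stabilizer $N_S(L)$. So it permutes the orbits of its normal subgroup $C_K(L)$ as it permutes the cosets of $N_S(L)C_K(L)$. Factoring out $C_K(L)$, we find that

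$$N_K(L)/C_K(L)=TL\quad\text{acts on }\Omega_L\text{ as on }T\backslash TL.$$

This action is faithful, since $T$ is solvable and $TL$ is almost simple. By hypothesis, $TL$ has at least five regular orbits on $\Omega_L^k$.

*Step 2: label five orbits.* From each $K$-orbit on $\mathcal L$ pick one member $L$, and pick five points of $\Omega_L^k$ in distinct regular $TL$-orbits. An element of $K$ that maps a point of $\Omega_L^k$ into $\Omega_L^k$ normalizes $L$. Hence these five points have stabilizer $C_K(L)$ in $K$, and they lie in five distinct $K$-orbits on $Y$. Label these $K$-orbits, and the points in them, by the five elements of $\mathbb Z_5$.

The labels are $K$-invariant by construction. Conjugating, we see that for *every* $L\in\mathcal L$ all five labels occur in $\Omega_L^k$, and every labelled point of $\Omega_L^k$ has stabilizer $C_K(L)$.

*Step 3: choose $w$.* The solvable group $K/N$ acts on $\mathcal L$, so Lemma 2 gives a rigid colouring $c\colon\mathcal L\to\mathbb Z_5$.

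Each $L$ is transitive on $\Omega_L$, by Step 1. It acts trivially on $\Omega_M$ for every other $M\in\mathcal L$, because $L\le C_K(M)$. So, applying one element from each factor in turn, we can move a point of $\Omega$ to one with any prescribed images in the sets $\Omega_L$. Doing this in each of the $k$ coordinates, we obtain $w\in\Omega^k$ such that

$$w_L\text{ has label }c(L)\quad\text{for every }L\in\mathcal L.$$

*Step 4: the stabilizer of $w$.* Let $g\in K$ fix $w$. By (1) we have $(w_L)g=w_{L^g}$, so $c(L^g)=c(L)$ for every $L$. Since $c$ is rigid, $L^g=L$ for every $L$. Then $g$ fixes each labelled point $w_L$, so it centralizes each $L$. Hence $g\in C_G(N)=1$. ∎

## 4. Proof of Theorem 1

Let $R$ be the solvable radical of $G$. Since $SR$ is solvable and $S$ is maximal solvable, $R\le S$. We apply Proposition 3 to $G/R$ and $S/R$.

To check its hypothesis, let $L$ be a simple factor of a minimal normal subgroup $M$ of $G/R$. By the Jordan–Hölder theorem, $M$ is $G$-isomorphic to a factor $G_m/G_{i-1}$ of the given chief series. Under this isomorphism the simple subnormal subgroup $G_i/G_{i-1}$ corresponds to a simple factor of $M$, that is, to a conjugate of $L$. Hence there is an isomorphism $G_i/G_{i-1}\to L$ that carries $\operatorname{Aut}_G(G_i/G_{i-1})$ onto $\operatorname{Aut}_{G/R}(L)$. So $(*)$ applies to the solvable subgroup $T=\operatorname{Aut}_{S/R}(L)$.

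Proposition 3 now gives $k$ conjugates of $S$ whose intersection is $R$. This intersection contains $S_G$, and $R\le S_G$. Thus it equals $S_G$, and $\operatorname{Base}_S(G)\le k$. ∎

## 5. Two complements

The proof of Theorem 1 is complete. We record two further consequences of the same argument.

**Five regular orbits.** *If $G$ is not solvable in Theorem 1, then $\operatorname{Reg}_S(G,k)\ge5$.* The corresponding statement for wreath products has a separate proof in [12, Lemma 13].

By Section 4 we may work in the setting of Proposition 3, with $\mathcal L$ nonempty. For $a\in\mathbb Z_5$, apply Step 3 to the rigid colouring $c+a$. This gives $w^{(a)}\in\Omega^k\subseteq(S\backslash G)^k$. Suppose that $w^{(a)}g=w^{(b)}$ for some $g\in G$. Then $g\in K$, since $g$ maps a coset contained in $K$ to another such coset. Comparing labels gives $c(L^g)-c(L)=a-b$ for all $L$. Rigidity forces $L^g=L$ for all $L$, so $a=b$, and Step 4 gives $g=1$. Hence the five tuples lie in distinct regular orbits.

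**Non-conjugate subgroups.** Anagnostopoulou-Merkouri and Burness [1, Conjecture 1(iii)] conjecture that any five solvable subgroups of a group with trivial solvable radical have conjugates with trivial intersection. The case $k=5$ of the next result reduces their conjecture to a statement about almost simple groups, in the same way that Theorem 1 reduces Vdovin's.

**Proposition 4.** *Let $G$, $N$ and $\mathcal L$ be as in Section 3. Suppose that $A$ has at least five regular orbits on $\prod_{j=1}^k(T_j\backslash A)$ whenever $L\in\mathcal L$, $L\le A\le\operatorname{Aut}_G(L)$, and $T_1,\dots,T_k$ are solvable subgroups of $A$ with $T_jL=A$. Then for any solvable $S_1,\dots,S_k\le G$ there are $x_1,\dots,x_k\in N$ with $\bigcap_j S_j^{x_j}=1$.*

*Proof.* Put $K=\bigcap_j S_jN$ and $U_j=S_j\cap K$. By Dedekind's law, $K=U_jN$ for every $j$. In the proof of Proposition 3, replace $\Omega^k$ by $\prod_j(U_j\backslash K)$, again taking $C_K(L)$-orbits separately in each coordinate. Step 1 identifies the resulting set with $\prod_j(T_j\backslash A)$, where $A=\operatorname{Aut}_K(L)$ and $T_j=\operatorname{Aut}_{U_j}(L)$. Steps 2–4 are unchanged, and they give $x_j\in N$ with $\bigcap_jU_j^{x_j}=1$.

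Finally, $S_j^{x_j}\le S_jN$ for each $j$. So $\bigcap_jS_j^{x_j}$ lies in $K$, and therefore equals $\bigcap_j(S_j^{x_j}\cap K)=\bigcap_jU_j^{x_j}=1$. ∎

## References

1. M. Anagnostopoulou-Merkouri and T. C. Burness, *On the regularity number of a finite group and other base-related invariants*, arXiv:2405.15300.
2. L. Babai, *Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed*, J. Algebra **607** (2022), 64–106. Numbering as in arXiv:2110.08492.
3. A. A. Baykalov, *Intersection of conjugate solvable subgroups in symmetric groups*, arXiv:1701.04231.
4. A. A. Baykalov, *Base sizes for finite linear groups with solvable stabilisers*, arXiv:2408.08510.
5. T. C. Burness, *Base sizes for primitive groups with soluble stabilisers*, Algebra Number Theory **15** (2021), 1755–1807.
6. T. C. Burness, *On soluble subgroups of sporadic groups*, arXiv:2105.00718.
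7. M. Chan, *The maximum distinguishing number of a group*, Electron. J. Combin. **13** (2006), R70.
8. D. Gluck, *Trivial set-stabilizers in finite permutation groups*, Canad. J. Math. **35** (1983), 59–67.
9. S. Klavžar, T.-L. Wong and X. Zhu, *Distinguishing labellings of group action on vector spaces and graphs*, J. Algebra **303** (2006), 626–641.
10. L. Sabatini, *On stabilizers in finite permutation groups*, arXiv:2411.18534.
11. Á. Seress, *The minimal base size of primitive solvable permutation groups*, J. London Math. Soc. (2) **53** (1996), 243–255.
12. E. P. Vdovin, *On the base size of a transitive group with solvable point stabilizer*, J. Algebra Appl. **11** (2012), 1250015. Statement and numbering as in arXiv:1011.4341.
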